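\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Pf}{\operatorname{Pf}}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Nonlinear electrodynamics with a single light cone]
{Classification of nonlinear electrodynamics with a single light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Lagrangians that depend on the field strength of an abelian gauge field, and possibly on
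the gradients of some scalar fields, on a spacetime of dimension $n\ge 4$. No metric is given and no
symmetry is assumed. Such a Lagrangian is \emph{non-birefringent} if, on each constant background,
small waves of all polarisations share one Lorentz light cone. For Lorentz invariant electrodynamics
in dimension four, G.~Boillat and J.~Pleba\'nski showed that Born--Infeld theory is the only nonlinear
theory with this property and a weak-field limit. In this paper we find all non-birefringent
Lagrangians in every dimension $n\ge4$. Up to null Lagrangians, they are the determinant Lagrangians of
Dirac--Born--Infeld type together with one explicit limiting family, which contains Maxwell's theory.
In particular, the Boillat--Pleba\'nski theorem holds in all these dimensions. As a first step we prove
the Obukhov--Hehl conjecture on linear non-birefringent media in every dimension $n\ge 4$.
\end{abstract}

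\maketitle

\section{Introduction}

Let $L(F)$ be a smooth function of the electromagnetic field strength $F$ on $\R^n$, where $n\ge 4$.
We regard $L$ as a Lagrangian in the \emph{pre-metric} sense \cite{HO}, so spacetime carries no metric.
Every constant field solves the field equations, and small perturbations of it propagate as in a linear
medium whose medium tensor is the Hessian of $L$. These waves have $n-2$ polarisations, and in general
their speeds differ. We ask for which $L$ all polarisations share a single light cone on every
background. The cone may depend on the background. In all dimensions we call such Lagrangians
\emph{non-birefringent}.

When $n=4$ and $L$ is Lorentz invariant, the answer is classical. G.~Boillat \cite{Boillat} and
J.~Pleba\'nski \cite{Plebanski} showed that the only examples with a weak-field limit are Maxwell's
theory and the theory of M.~Born and L.~Infeld \cite{BI}. See also \cite{BB,DMS}. The list of
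examples without a weak-field limit was completed by J.~Russo and P.~Townsend \cite{RT}, and a
Hamiltonian version is given in \cite{MRT}.

Much less is known outside this setting. In one direction, the Dirac--Born--Infeld Lagrangian of a
D-brane, which also contains scalar fields, has a single light cone \cite{GH,GW}. The closest converse
that we know of is due to I.~Bandos, K.~Lechner, D.~Sorokin and P.~Townsend \cite{BLST}. They
characterise Born--Infeld theory for $n=5$ within the special class of theories obtained by
dimensional reduction from chiral $2$-forms, and they remark that the question for $n=5$ had apparently
not been investigated before. All of the above uniqueness results assume invariance under at least the
spatial rotations. We know of no classification for general Lagrangians when $n\ge5$, nor of one
without symmetry assumptions when $n=4$.

For \emph{linear} media in dimension four the pre-metric problem is solved. Y.~Obukhov and F.~Hehl
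conjectured that a non-dissipative medium with a single light cone is given by the Hodge operator of a
Lorentz metric, up to a factor and an axion term \cite{OH,OFR}. See also \cite{LH,Itin}. This was
proved by A.~Favaro and L.~Bergamin \cite{FB}. Their proof goes through the normal forms of
\cite{SWW}, which are particular to dimension four. In Theorem \ref{thm:linear} we prove the
conjecture for all $n\ge 4$.

Our main result is Theorem \ref{thm:main}. It classifies the non-birefringent Lagrangians for one gauge
field and any number of scalar fields, for all $n\ge4$ and with no symmetry assumption. The theorem
gives a characterisation in terms of one constant matrix that satisfies a quadratic \emph{closure
condition}, and it gives a closed formula for $L$. Up to a null Lagrangian, $L$ is a multiple of
$\sqrt{\det(I+E(F-F_0))}$ for a constant matrix $E$, or it is an explicit limit of such Lagrangians.
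From this we obtain all Lorentz invariant non-birefringent theories of a gauge field in every dimension
(Theorem \ref{thm:lorentz}). We also find that a non-birefringent theory of a gauge field that is
defined for all field strengths must be linear (Proposition \ref{prop:entire}).

The proof has two parts. In Section \ref{sec:linear} we show that the Hessian of $L$ is determined, up
to an axion term, by a sign and a metric $G(F)$. In Section \ref{sec:system} we show that the symmetry
of higher derivatives forces $G$ to solve a closed first order system, and we integrate this system.
The proofs do not use computer algebra.

\section{Preliminaries}

Throughout, $n\ge4$, $k\ge 0$ and $m=n+k$. Here $k$ is the number of scalar fields, and $k=0$ is pure
electrodynamics. Let $e_1,\ldots,e_m$ be the standard basis of $\R^m$, and let
$W=\operatorname{span}\{e_1,\ldots,e_n\}$ be the space of wave covectors. We identify matrices with
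bilinear forms by $G(v,w)=v^\top Gw$, and we write $v\wedge w=vw^\top-wv^\top$ and
$e_{ab}=e_a\wedge e_b$. Indices $1,\ldots,n$ are \emph{external} and the other indices are
\emph{internal}. A pair $ab$ of distinct indices is \emph{admissible} if at least one of them is
external. A \emph{Lorentz form} is a quadratic form on $W$ with signature $(-+\cdots+)$.

\subsection{Fields and Lagrangians}
Let $A_1,\ldots,A_m$ be functions on $\R^n$. The first $n$ are the gauge potential and the others are
the scalar fields. The field strength is $F=\sum_{j\le n}\sum_b \partial_jA_b\, e_j\wedge e_b$. It takes
values in
\[
\cS=\operatorname{span}\{e_{ab}: ab \text{ is admissible}\}.
\]
A \emph{Lagrangian} is a smooth function $L\colon U\to\R$ on a connected open set $U\subset\cS$. For
$X\in\cS$ we write $\partial_X$ for the directional derivative on $U$. The Euler--Lagrange equations are
\begin{equation}\label{eq:EL}
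\sum_{i,j\le n}\sum_{b} L''(F)(e_i\wedge e_a,e_j\wedge e_b)\,\partial_i\partial_jA_b=0,
\qquad a=1,\ldots,m.
\end{equation}

A \emph{medium tensor} is a symmetric bilinear form $\chi$ on $\cS$, such as $L''(F)$. Its
\emph{symbol} at $\xi\in W$ is the symmetric $m\times m$ matrix
\[
M_\xi(v,w)=\chi(\xi\wedge v,\xi\wedge w).
\]
If we linearise \eqref{eq:EL} at a constant field, then $v\cos(\xi\cdot x)$ is a solution if and only if
$M_\xi v=0$. Gauge invariance gives $M_\xi\xi=0$. For $\xi\neq0$, the elements of $\ker M_\xi/\R\xi$ are the
\emph{polarisations} of $\xi$.

A symmetric $m\times m$ matrix $G$ defines the medium tensor $\chi_G(X,Y)=-\frac12\tr(GXGY)$, that is,
\begin{equation}\label{eq:chiG}
\chi_G(e_{ab},e_{cd})=G_{ac}G_{bd}-G_{ad}G_{bc}.
\end{equation}
We say that $G$ is an \emph{optical metric} if $G$ is real and invertible, and $G|_W$ is a Lorentz form.
For $k=0$, the tensor $\chi_G$ is then the Hodge operator of $G$ up to a factor.

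\subsection{Axion tensors and null Lagrangians}
A medium tensor $\theta$ is an \emph{axion tensor} if $\theta(\xi\wedge v,\xi\wedge v)=0$ for all $\xi\in W$
and $v\in\R^m$, that is, if its symbol vanishes. We write $\chi\sim\chi'$ if $\chi-\chi'$ is an axion tensor.
These notions extend to complex coefficients in the obvious way.

\begin{lemma}\label{lem:axion}
If $\theta$ is an axion tensor, then
\begin{align}
\theta(e_{ab},e_{ac})&=0 &&\text{if $ab,ac$ are admissible},\label{eq:axA}\\
\theta(e_{ab},e_{cd})&=-\theta(e_{ac},e_{bd})
&&\text{if $a,b,c,d$ are distinct and $ab,ac,bd,cd$ are admissible}.\label{eq:axB}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{eq:axA}, either $a$ is external or both $b$ and $c$ are. Hence $\theta(X,X)=0$ for
$X=e_a\wedge(e_b+re_c)$ and all $r$. In \eqref{eq:axB}, either $a,d$ are both external or $b,c$ are both
external. Hence $\theta(X,X)=0$ for $X=(e_a+re_d)\wedge(e_b+r'e_c)$. The claims are the coefficients of $r$
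and $rr'$, respectively.
\end{proof}

A \emph{null Lagrangian} is a Lagrangian whose Hessian is everywhere an axion tensor. Adding a null
Lagrangian to $L$ does not change \eqref{eq:EL}. Results like the next one are well known; for $k=0$ see
\cite{BDS}.

\begin{proposition}\label{prop:null}
The null Lagrangians are the linear combinations of $1$ and the Pfaffians of the principal submatrices
of $F$ of even size.
\end{proposition}

\begin{proof}
Up to constants, the Pfaffians are the components of the exterior powers of $F$. They are therefore
affine along each direction $\xi\wedge v$, and so they are null Lagrangians. Conversely, let $N$ be a null
Lagrangian. A derivative of $N$ of order $j\ge2$ is an axion tensor in any two of its arguments. By
\eqref{eq:axA}, it vanishes on $(e_{a_1b_1},\ldots,e_{a_jb_j})$ unless all $2j$ indices are distinct. Thus $N$ is
a polynomial, and its monomials are products $F_{a_1b_1}\cdots F_{a_jb_j}$ with distinct indices. By
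\eqref{eq:axB}, the coefficient changes sign when two external indices are exchanged. Permutations of
the external indices act transitively on the partitions of a given index set into admissible pairs.
Hence the monomials with a given index set add up to a multiple of the corresponding Pfaffian.
\end{proof}

\subsection{The Fresnel polynomial}
Since $M_\xi$ is symmetric and $M_\xi\xi=0$, its adjugate has the form
\[
\adj M_\xi=\cP(\xi)\,\xi\xi^\top .
\]
Comparing the entries $11$ and $22$ shows that $\cP$ is a homogeneous polynomial of degree $2(m-2)$. This is
the \emph{Fresnel polynomial} of $\chi$. A covector $\xi\ne0$ has a non-zero polarisation if and only if
$\cP(\xi)=0$. For $\chi\sim\epsilon\chi_G$ with $\epsilon=\pm1$ we have
\begin{equation}\label{eq:symbolG}
M_\xi=\epsilon\bigl(G(\xi,\xi)\,G-G\xi\xi^\top G\bigr),\qquad
\cP(\xi)=\epsilon^{m-1}\det G\; G(\xi,\xi)^{m-2}.
\end{equation}
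The second formula is clear for $G=I$, and it follows in general by writing $G=T^\top T$ with $T$ complex.

\begin{lemma}\label{lem:order}
Suppose $\xi,\zeta\in W$ and $\xi\neq0$. Let $K=\ker M_\xi$, $d=\dim K-1$ and
\[
\Pi_\zeta(v,w)=\chi(\xi\wedge v,\zeta\wedge w)+\chi(\zeta\wedge v,\xi\wedge w).
\]
Then $\Pi_\zeta$ induces a bilinear form on $K/\R\xi$. If this form is non-degenerate, then
$r\mapsto\cP(\xi+r\zeta)$ vanishes to order exactly $d$ at $r=0$.
\end{lemma}

\begin{proof}
For $w\in K$ we have $\Pi_\zeta(\xi,w)=-M_\xi(\zeta,w)=0$, which gives the first claim. Choose $i$ with $\xi_i\ne0$ and
let $H=\{v:v_i=0\}$. The determinant of $M_{\xi+r\zeta}$ on $H$ is $(\xi_i+r\zeta_i)^2\cP(\xi+r\zeta)$. Write
$H=(K\cap H)\oplus H'$. Then $M_\xi$ is non-degenerate on $H'$, and
\[
M_{\xi+r\zeta}|_H=\begin{pmatrix} r\Pi_\zeta+O(r^2)&O(r)\\ O(r)&M_\xi|_{H'}+O(r)\end{pmatrix}.
\]
This has determinant $r^d\det(\Pi_\zeta|_{K\cap H})\det(M_\xi|_{H'})+O(r^{d+1})$.
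\end{proof}

\section{Results for linear media}\label{sec:linear}

\begin{definition}\label{def:nb}
A medium tensor is \emph{non-birefringent} if $\cP$ is not the zero polynomial and there is a Lorentz form
$q$ such that every $\xi\ne0$ with $q(\xi)=0$ has $m-2$ linearly independent polarisations, that is,
$\rank M_\xi\le1$. A Lagrangian $L\colon U\to\R$ is \emph{non-birefringent} if $L''(F)$ is non-birefringent for
every $F\in U$.
\end{definition}

In pure electrodynamics one usually asks only that $\cP$ is a power of a Lorentz form. The next theorem
shows that the two definitions agree. For $n=4$ and $k=0$ the theorem is due to \cite{FB}.

\begin{theorem}\label{thm:linear}
For a medium tensor $\chi$, consider the conditions:
\begin{enumerate}
\item\label{lin:1} $\chi$ is non-birefringent.
\item\label{lin:2} $\chi\sim\epsilon\chi_G$ for an optical metric $G$ and a sign $\epsilon=\pm1$.
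\item\label{lin:3} $\cP=Cq^{m-2}$ for a Lorentz form $q$ and a constant $C\ne0$.
\end{enumerate}
Conditions \eqref{lin:1} and \eqref{lin:2} are equivalent, and they imply \eqref{lin:3}. If $k=0$, all three are
equivalent. Moreover, $\epsilon$ and $G$ are unique, and they vary smoothly in any smooth family of
non-birefringent medium tensors.
\end{theorem}

The proof of \eqref{lin:3} $\Rightarrow$ \eqref{lin:1} rests on the fact that a Lorentz light cone contains no
two-dimensional subspace. For $n=4$ this property of the zero set of $\cP$ is used in \cite{SWW} to exclude
Jordan blocks, and in \cite{Dahl} to characterise media with two light cones. Here we apply it directly
to the energy flux $\Pi$ of a plane wave.

\begin{proof}
By \eqref{eq:symbolG}, condition \eqref{lin:2} implies \eqref{lin:1} and \eqref{lin:3}.

Let us prove \eqref{lin:3} $\Rightarrow$ \eqref{lin:1} when $k=0$, so that $W=\R^m$. Among the non-zero null
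covectors of $q$, choose $\xi$ such that $\rank M_\xi$ is maximal. Near $\xi$ the kernels then form a smooth vector
bundle over the cone. Let $K=\ker M_\xi$ and $v\in K$. If $q(\xi,\zeta)=0$, choose a curve $\xi(r)$ in the cone with
$\xi(0)=\xi$ and $\xi'(0)=\zeta$, and a smooth $v(r)\in\ker M_{\xi(r)}$ with $v(0)=v$. Differentiating
$M_{\xi(r)}(v(r),v)=0$ at $r=0$ gives $\Pi_\zeta(v,v)=0$.

Now fix $\zeta_0$ with $q(\xi,\zeta_0)\ne0$, and suppose that $\Pi_{\zeta_0}(v,v)=0$ for some $v\in K\setminus\R\xi$. Then
$\Pi_\zeta(v,v)=0$ for all $\zeta$. Together with $v\in K$ this gives
\[
\chi(\xi\wedge v,v\wedge\zeta)=0,\qquad \chi(\xi\wedge v,\xi\wedge\zeta)=0\qquad\text{for all }\zeta\in W.
\]
For any non-zero $\xi_1\in\operatorname{span}\{\xi,v\}$ we can write $\xi\wedge v=\xi_1\wedge w$, and the above equations show
that $w$ is a non-zero polarisation of $\xi_1$. Hence $q$ vanishes on a two-dimensional subspace, which is
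impossible. Thus $\Pi_{\zeta_0}$ is definite on $K/\R\xi$. Since $\cP(\xi+r\zeta_0)$ vanishes to order $m-2$, Lemma
\ref{lem:order} gives $\rank M_\xi=1$. This rank was maximal, so \eqref{lin:1} follows.

Next we prove \eqref{lin:1} $\Rightarrow$ \eqref{lin:2} for any $k$. The graded domain
$R=\R[\xi_1,\ldots,\xi_n]/(q)$ has unique factorisation. Indeed, write $q=|z|^2-xy$ with $z\in\R^{n-2}$. Since $n\ge4$,
the form $|z|^2$ is irreducible over $\R$, so $x$ is prime in $R$. The ring $R[1/x]=\R[x,1/x,z]$ has unique
factorisation. Nagata's criterion \cite[Theorem 20.2]{Matsumura} states that a Noetherian domain with
these two properties has unique factorisation.

The $2\times2$ minors of $M_\xi$ vanish on the real cone of $q$, so they are divisible by $q$. Thus $M_\xi$ has rank at
most one over $R$. If it is non-zero over $R$, let $\ell$ be a non-zero column divided by the greatest common
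divisor of its entries. Every column is an $R$-multiple of $\ell$, and by symmetry $M_\xi=p\,\ell\ell^\top$ over $R$. Here
$p$ and $\ell$ are homogeneous and $\deg p+2\deg\ell=2$. If $M_\xi$ is zero over $R$, put $p=0$ and $\ell=0$. In both cases
we can lift to polynomials and obtain
\[
M_\xi=q(\xi)S+p\,\ell\ell^\top
\]
for a constant symmetric matrix $S$. The equation $M_\xi\xi=0$ shows that $q$ divides $\ell^\top\xi$. Since
$\deg \ell\le1$, we have $\ell^\top\xi=\lambda q$ for a constant $\lambda$, and then
\[
S\xi=-\lambda p\,\ell\qquad\text{for }\xi\in W.
\]
If $\lambda=0$, then $\rank S\le k$ and $\rank M_\xi\le k+1<m-1$ for all $\xi$, so $\cP=0$. Hence $\lambda\neq0$. It follows that $\ell$
is linear and $p$ is a non-zero constant. With $\mu=-\lambda^2p$ we get $S(\xi,\xi)=\mu q(\xi)$ and
\[
M_\xi=\mu^{-1}\bigl(S(\xi,\xi)S-S\xi\xi^\top S\bigr).
\]
Thus $\chi\sim\epsilon\chi_G$ for $\epsilon=\operatorname{sgn}\mu$ and $G=\epsilon|\mu|^{-1/2}S$. Here $G|_W=|\mu|^{1/2}q$, and $G$ is
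invertible by \eqref{eq:symbolG}.

It remains to recover $\epsilon$ and $G$ smoothly from $\chi$. Fix $\xi_0$ with $\cP(\xi_0)\ne0$. By \eqref{eq:symbolG}, the form
$\hat q=G|_W/G(\xi_0,\xi_0)$ is the quadratic Taylor polynomial of $(\cP/\cP(\xi_0))^{1/(m-2)}$ at $\xi_0$. Choose a
$\hat q$-orthogonal basis $w_1,\ldots,w_n$ of $W$; locally this can be done smoothly. For $i\neq j$,
\[
M_{w_i}(w_j,w_j)=\epsilon\, G(\xi_0,\xi_0)^2\,\hat q(w_i)\hat q(w_j),\qquad
M_{w_i}(w_j,v)=\epsilon\, G(w_i,w_i)\,G(w_j,v).
\]
The first equation and the signature of $G|_W$ determine $\epsilon$ and $G|_W$. The second determines $G(w,\cdot)$ for
$w\in W$. Finally, \eqref{eq:symbolG} with $\xi=w_1$ determines $G$. Each step is smooth.
\end{proof}

For $k=2$, condition \eqref{lin:3} does not imply \eqref{lin:1}. For example, take Maxwell's theory together with
two scalars whose symbol is $\left(\begin{smallmatrix}q_1&q\\ q&0\end{smallmatrix}\right)$, where the quadratic form $q_1$ is not a
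multiple of $q$. This is the reason for counting polarisations in Definition \ref{def:nb}.

\section{Field dependence of the optical metric}\label{sec:system}

By Theorem \ref{thm:linear}, a non-birefringent Lagrangian satisfies $L''\sim\epsilon\chi_G$ for a constant sign
$\epsilon$ and a smooth family $G(F)$ of optical metrics. In this section we find all such families by the
classical method of prolongation.

\subsection{Two algebraic lemmas}
For an antisymmetric $m\times m$ matrix $\beta$ and $X\in\cS$, define the symmetric matrix
\[
D_G(\beta,X)=\tfrac14\tr(\beta X)\,G-GX\beta-\beta XG.
\]
If $a,b,c,d$ are distinct, the entries of $D=D_I(\beta,e_{ab})$ are
\begin{equation}\label{eq:entries}
\begin{gathered}
D_{aa}=D_{bb}=\tfrac32\beta_{ab},\qquad D_{cc}=-\tfrac12\beta_{ab},\\
D_{ac}=-\beta_{bc},\qquad D_{bc}=\beta_{ac},\qquad D_{ab}=D_{cd}=0.
\end{gathered}
\end{equation}

Both lemmas below are covariant under a change of basis $T$ that preserves $W$. Under such a change,
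$X$ becomes $TXT^\top$, while $G$, $\beta$ and $D$ transform as bilinear forms. An optical metric is non-degenerate on
$W$ and on $\R^m$, so after complexifying we may assume that $G=I$. The solutions that we find will be unique,
and hence real.

\begin{lemma}\label{lem:first}
Suppose $G$ is an optical metric, $X\mapsto h_X$ is a linear map from $\cS$ to the symmetric matrices, and $\Theta$ is
a symmetric trilinear form on $\cS$ such that
\[
\Theta(X,\cdot,\cdot)\sim\frac{d}{dr}\Big|_{r=0}\chi_{G+rh_X}\qquad\text{for all }X\in\cS.
\]
Then there is a unique antisymmetric matrix $\beta$ such that $h_X=D_G(\beta,X)$ for all $X\in\cS$.
\end{lemma}

\begin{proof}
Let $G=I$. By \eqref{eq:chiG} and Lemma \ref{lem:axion},
\begin{align}
\Theta(X,e_{ab},e_{ac})&=(h_X)_{bc}+\delta_{bc}(h_X)_{aa},\label{eq:ruleA}\\
\Theta(X,e_{ab},e_{cd})&=-\Theta(X,e_{ac},e_{bd}),\label{eq:ruleB}
\end{align}
under the conditions in \eqref{eq:axA} and \eqref{eq:axB}, respectively. For admissible $ab$, let $h_{ab|cd}$ be
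the entry $cd$ of $h_{e_{ab}}$. It is antisymmetric in $ab$ and symmetric in $cd$. In the rest of the proof,
different letters in one formula denote different indices.

The following relations hold whenever the pairs in brackets are admissible:
\begin{align}
h_{ab|aa}+h_{ab|cc}&=h_{ac|bc} &&[ab,ac],\label{R1}\\
h_{ab|cd}&=h_{ac|bd} &&[ab,ac,ad],\label{R2}\\
h_{bc|bc}&=h_{ab|ab} &&[ab,ac,bc],\label{R3}\\
h_{cd|cb}&=-h_{ab|ad} &&[ab,ac,cd],\label{R4}\\
h_{ab|cc}+h_{ab|dd}&=-h_{db|da} &&[ab,ac,bd,cd],\label{R5}\\
h_{ab|cd}&=h_{bd|ac} &&[ab,bd].\label{R6}
\end{align}
In \eqref{R6} we also require that there is an external index $i\notin\{a,b,c,d\}$. The first four relations follow
by using \eqref{eq:ruleA} in two ways to evaluate $\Theta$ on
\[
(e_{ab},e_{ac},e_{ac}),\quad (e_{ab},e_{ac},e_{ad}),\quad (e_{ab},e_{ac},e_{bc}),\quad (e_{ab},e_{ac},e_{cd}).
\]
The last two follow from \eqref{eq:ruleA} and the following instances of \eqref{eq:ruleB}:
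\[
\Theta(e_{cd},e_{ab},e_{cd})=-\Theta(e_{cd},e_{ac},e_{bd}),\qquad
\Theta(e_{ic},e_{ab},e_{id})=-\Theta(e_{ic},e_{ai},e_{bd}).
\]
We solve the relations in four steps.

\textbf{Step 1.} We show that there is an antisymmetric $\beta$ such that
\begin{equation}\label{eq:step1}
h_{ab|ad}=-\beta_{bd}\qquad\text{whenever $ab$ is admissible}.
\end{equation}
Fix $b\neq d$. Suppose first that both are external. If $ac$ is admissible, then \eqref{R5} gives
$h_{db|cc}+h_{db|aa}=-h_{ab|ad}$. The left hand side is symmetric in $a$ and $c$, and there is an external index
outside $\{b,d\}$. Hence $h_{ab|ad}$ does not depend on $a$. It is antisymmetric in $b,d$ by \eqref{R4}.

Otherwise there are at least three external indices outside $\{b,d\}$. For any two of them, $a$ and $c$,
relation \eqref{R4} gives $h_{ab|ad}=-h_{cd|cb}$. Hence both sides are independent of the choice of $a$ and $c$. If
$a$ is internal and $ab$ is admissible, then \eqref{R4} with an external $c$ gives the same value for $h_{ab|ad}$.
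The same holds with $b$ and $d$ exchanged. This proves \eqref{eq:step1}, and also $h_{ab|bd}=-h_{ba|bd}=\beta_{ad}$.

\textbf{Step 2.} Let $ab$ be admissible, say with $a$ external. For each $c\notin\{a,b\}$, equations \eqref{R1} and
\eqref{eq:step1} give $h_{ab|aa}+h_{ab|cc}=\beta_{ab}$. Thus $h_{ab|cc}$ does not depend on $c$. Taking $c,d$ external in
\eqref{R5} gives $h_{ab|cc}=-\frac12\beta_{ab}$, whence $h_{ab|aa}=\frac32\beta_{ab}$. Relation \eqref{R1}, with $a,b$
exchanged and $c$ external, then gives $h_{ab|bb}=\frac32\beta_{ab}$.

\textbf{Step 3.} Let $x_{ab}=h_{ab|ab}=-x_{ba}$, and choose external $c,d\notin\{a,b\}$. By \eqref{R3},
$x_{ab}=x_{bc}=x_{cd}=x_{db}=x_{ba}$. Thus $h_{ab|ab}=0$.

\textbf{Step 4.} Consider $h_{ab|cd}$, where we may assume that $b$ is external. If there is an external index
outside $\{a,b,c,d\}$, then \eqref{R6} and \eqref{R2} give $h_{ab|cd}=h_{bd|ac}=h_{ba|dc}=-h_{ab|cd}$. If not, all four
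indices are external. Then $h_{ab|cd}$ is antisymmetric in its first two indices and, by \eqref{R2}, symmetric in
its second and third. In both cases $h_{ab|cd}=0$.

The entries of $h_{e_{ab}}$ now agree with \eqref{eq:entries}. Uniqueness of $\beta$ follows from \eqref{eq:step1}.
\end{proof}

\begin{lemma}\label{lem:second}
Suppose $G$ is an optical metric and $\Gamma$ is a linear map from $\cS$ to the antisymmetric $m\times m$ matrices such
that $D_G(\Gamma Y,X)=D_G(\Gamma X,Y)$ for all $X,Y\in\cS$. Then there is a unique $\tau\in\R$ such that
$\Gamma X=-\tau\, GXG$ for all $X\in\cS$.
\end{lemma}

\begin{proof}
Let $G=I$, and let $\Gamma_{ab|cd}$ be the entry $cd$ of $\Gamma e_{ab}$. Suppose $a,b,c,d$ are distinct and $ab,ac$ are
admissible. By \eqref{eq:entries}, the entries $bd$, $ad$ and $bc$ of
$D_I(\Gamma e_{ac},e_{ab})=D_I(\Gamma e_{ab},e_{ac})$ read
\[
\Gamma_{ac|ad}=0,\qquad \Gamma_{ac|bd}=\Gamma_{ab|cd},\qquad \Gamma_{ac|ac}=\Gamma_{ab|ab}.
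\]
Given $a,c,d$ we can always choose $b$ external, so the first equation holds for every admissible $ac$. For
$a$ external, the second equation shows that $\Gamma_{ab|cd}$ is symmetric in $b,c$. It is antisymmetric in $c,d$, so
it vanishes. Thus $\Gamma e_{ab}$ is a multiple of $e_{ab}$. By the third equation, the multiple is the same for all
admissible pairs.
\end{proof}

\subsection{A closed first order system}

\begin{proposition}\label{prop:system}
Suppose $L\colon U\to\R$ is non-birefringent and $L''\sim\epsilon\chi_G$. Then there are a unique smooth antisymmetric
matrix function $\beta$ and a unique smooth function $\tau$ on $U$ such that for all $X\in\cS$,
\begin{align}
\partial_XG&=\tfrac14\tr(\beta X)\,G-GX\beta-\beta XG,\label{eq:sysG}\\
\partial_X\beta&=-\beta X\beta-\tau\, GXG,\label{eq:sysB}\\
\partial_X\tau&=-\tfrac12\tr(\beta X)\,\tau.\label{eq:sysT}
\end{align}
\end{proposition}

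\begin{proof}
Differentiating $L''\sim\epsilon\chi_G$ shows that Lemma \ref{lem:first} applies with $\Theta=\epsilon L'''$ and
$h_X=\partial_XG$. This gives \eqref{eq:sysG}. The function $\beta$ is smooth since it is the unique solution of a linear
system with smooth coefficients.

Let $\omega_X=\frac14\tr(\beta X)$ and $\Gamma Y=\partial_Y\beta+\beta Y\beta$. Differentiating \eqref{eq:sysG} gives
\[
\partial_Y\partial_XG=D_G(\Gamma Y,X)+\Sigma(X,Y)+\Sigma(Y,X),
\]
where
\begin{align*}
\Sigma(X,Y)={}&\bigl(\tfrac12\omega_X\omega_Y-\tfrac18\tr(\beta X\beta Y)\bigr)G-\omega_X(GY\beta+\beta YG)\\
&+GX\beta Y\beta+\beta X\beta YG+\beta XGY\beta.
\end{align*}
Hence $D_G(\Gamma Y,X)$ is symmetric in $X$ and $Y$, and Lemma \ref{lem:second} gives \eqref{eq:sysB} with a smooth $\tau$.

Differentiating \eqref{eq:sysB} gives
\[
\partial_Y\partial_X\beta=-(\partial_Y\tau+2\omega_Y\tau)\,GXG+\Sigma'(X,Y)+\Sigma'(Y,X),
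\]
where $\Sigma'(X,Y)=\beta X\beta Y\beta+\tau(GXGY\beta+\beta XGYG+GX\beta YG)$. Since $G$ is invertible, it follows that
$(\partial_Y\tau+2\omega_Y\tau)X=(\partial_X\tau+2\omega_X\tau)Y$. Taking $X$ and $Y$ linearly independent gives \eqref{eq:sysT}.
\end{proof}

\subsection{Determinant Lagrangians}
The next lemma is a form of the known fact that Born--Infeld waves follow the open string metric
\cite{GH,SW}.

\begin{lemma}\label{lem:det}
Let $P,Q$ be constant complex $m\times m$ matrices. On an open set where $P+QF$ is invertible, let $\rho$ be a smooth
square root of $\det(P+QF)$, let $Z=(P+QF)^{-1}Q$, and let $Z_+$ be the symmetric part of $Z$. Then
\begin{gather*}
\partial_XZ=-ZXZ,\qquad \partial_X\rho=\tfrac12\tr(ZX)\rho,\qquad \rho''\sim\rho\,\chi_{Z_+},\\
Z_+=\tfrac12(P+QF)^{-1}(QP^\top+PQ^\top)(P+QF)^{-\top}.
\end{gather*}
\end{lemma}

\begin{proof}
The first two equations are standard, and the last follows from $F^\top=-F$. For $X=\xi\wedge v$ we have
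$\tr(ZX)=Z(v,\xi)-Z(\xi,v)$ and $\tr(ZXZX)=Z(v,\xi)^2+Z(\xi,v)^2-2Z(\xi,\xi)Z(v,v)$. Hence
\[
\rho^{-1}\partial_X^2\rho=\tfrac14(\tr ZX)^2-\tfrac12\tr(ZXZX)=Z_+(\xi,\xi)Z_+(v,v)-Z_+(\xi,v)^2 .\qedhere
\]
\end{proof}

Now fix $F_0\in\cS$, an optical metric $G_0$, a real antisymmetric $m\times m$ matrix $\beta_0$ and $t\in\R$. Let $s$ be a
real or imaginary square root of $t$, and put
\begin{equation}\label{eq:Delta}
f=F-F_0,\qquad E=\beta_0+sG_0,\qquad \Delta_t(F)=\det(I+Ef).
\end{equation}
Replacing $s$ by $-s$ replaces $E$ by $-E^\top$, and this leaves the determinant unchanged. Thus $\Delta_t(F)$ is a real
polynomial in $t$ and $F$. Expanding the product shows that
\begin{equation}\label{eq:gamma}
\gamma(F):=(I+Ef)^\top G_0^{-1}(I+Ef)=(I+\beta_0f)^\top G_0^{-1}(I+\beta_0f)+t\,f^\top G_0f
\end{equation}
is also real. Near $F_0$ let $\rho_t=\sqrt{\Delta_t}>0$, and define
\[
L_t=\frac{\rho_t-\rho_0}{t}\quad\text{for }t\neq0,\qquad L_0=\lim_{t\to0}L_t .
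\]
Expanding $\log\Delta_t$ to second order in $s$ gives
\begin{equation}\label{eq:L0}
L_0=-\tfrac14\sqrt{\Delta_0}\;\tr\Bigl[\bigl(G_0f(I+\beta_0f)^{-1}\bigr)^2\Bigr].
\end{equation}

\begin{proposition}\label{prop:model}
The function $\rho_0$ is a null Lagrangian. For each $t$ there is a real analytic solution $(G,\beta,\tau)$ of
\eqref{eq:sysG}--\eqref{eq:sysT} near $F_0$ that equals $(G_0,\beta_0,t)$ at $F_0$ and satisfies
\[
G=\Delta_t^{1/4}\gamma^{-1},\qquad \partial_X\Delta_t=\tr(\beta X)\Delta_t,\qquad L_t''\sim\chi_G .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:det} in the variable $f$ with $P=I$ and $Q=E$. Then $Z=\beta+sg$, where $g=\gamma^{-1}$ and $\beta$ is
antisymmetric. Replacing $s$ by $-s$ replaces $Z$ by $-Z^\top$, so $\beta$ is a real rational function of $t$ and $F$.
Splitting $\partial_XZ=-ZXZ$ into its symmetric and antisymmetric parts gives the first two of the equations
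\begin{gather*}
\partial_Xg=-gX\beta-\beta Xg,\qquad \partial_X\beta=-\beta X\beta-t\,gXg,\\
\partial_X\rho_t=\tfrac12\tr(\beta X)\rho_t,\qquad \rho_t''\sim t\rho_t\,\chi_g ,
\end{gather*}
and the other two are contained in the lemma. They hold for $t\ne0$, and by continuity also for $t=0$. Thus
$\rho_0$ is a null Lagrangian, and $L_t''\sim\rho_t\chi_g$ for $t\neq 0$ and hence for all $t$. The claims follow with
$G=\rho_t^{1/2}g$ and $\tau=t/\rho_t$.
\end{proof}

\section{Characterisation and representation of non-birefringent Lagrangians}

Let $\Omega$ be the $2m\times2m$ matrix $\left(\begin{smallmatrix}0&I\\ I&0\end{smallmatrix}\right)$.

\begin{theorem}\label{thm:main}
Suppose $n\ge4$, $k\ge0$, $L\colon U\to\R$ is a Lagrangian and $F_0\in U$. Then the following conditions are
equivalent:
\begin{enumerate}
\item\label{main:1} $L$ is non-birefringent.

\item\label{main:2} There are real constants $C\ne0$ and $t$, and a constant real symmetric $2m\times2m$ matrix $J$
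that satisfies the closure condition
\begin{equation}\label{eq:closure}
(J\Omega)^2=t\,I,
\end{equation}
such that at every $F\in U$ the matrix $\gamma=\binom{I}{F}^{\!\top} J\binom{I}{F}$ is the inverse of an optical metric and
\begin{equation}\label{eq:hessian}
L''(F)\sim C\,|\det\gamma|^{1/4}\,\chi_{\gamma^{-1}} .
\end{equation}

\item\label{main:3} There are a null Lagrangian $N$, a sign $\epsilon$, an optical metric $G_0$, a real antisymmetric
matrix $\beta_0$ and $t\in\R$ such that on all of $U$, with $f=F-F_0$,
\begin{align}
L&=N+\frac{\epsilon}{t}\sqrt{\det\bigl(I+(\beta_0+\sqrt t\,G_0)f\bigr)}&&\text{if }t\ne0,\label{eq:DBI}\\
L&=N-\frac{\epsilon}{4}\sqrt{\det(I+\beta_0f)}\;\tr\Bigl[\bigl(G_0f(I+\beta_0f)^{-1}\bigr)^2\Bigr]&&\text{if }t=0.\label{eq:limit}
\end{align}
Moreover, at every point of $U$ the determinant is positive and the matrix \eqref{eq:gamma} is the inverse of
an optical metric.
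\end{enumerate}
The data in \eqref{main:3} are uniquely determined by $L$ and $F_0$.
\end{theorem}

For $k=0$ the last requirement in \eqref{main:3} follows from the positivity of the determinant, since the
signature of $\gamma$ is then constant on $U$.

\begin{proof}
We begin with \eqref{main:1} $\Rightarrow$ \eqref{main:3}. Let $\epsilon$ and $(G,\beta,\tau)$ be as in Proposition
\ref{prop:system}, and let $(G_0,\beta_0,t)$ be the value of this triple at $F_0$. Along a line through $F_0$, equations
\eqref{eq:sysG}--\eqref{eq:sysT} are an ordinary differential equation with polynomial right hand side. Hence near
$F_0$ the triple coincides with the solution in Proposition \ref{prop:model}. Thus $L''\sim\epsilon L_t''$, and
$L-\epsilon L_t$ is a null Lagrangian near $F_0$. Since $\rho_0$ is also a null Lagrangian, we obtain \eqref{eq:DBI} or
\eqref{eq:limit} near $F_0$. By Proposition \ref{prop:null}, $N$ is a polynomial.

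The same argument applies at every point of $U$, so $L$, $G$ and $\beta$ are real analytic on $U$. Therefore the
equation $\partial_X\Delta_t=\tr(\beta X)\Delta_t$, which holds near $F_0$, holds on all of $U$. Along any path in $U$ this is a linear
homogeneous equation for $\Delta_t$, and $\Delta_t(F_0)=1$. Hence $\Delta_t>0$ on $U$. By analytic continuation, the formula for
$L$ and the identity $G=\Delta_t^{1/4}\gamma^{-1}$ hold on $U$. This proves \eqref{main:3}.

Next suppose that \eqref{main:3} holds, and let $\gamma$ be given by \eqref{eq:gamma}. We have
$\det\gamma=\Delta_t^2/\det G_0$. By Proposition \ref{prop:model}, relation \eqref{eq:hessian} holds near $F_0$ with
$C=\epsilon|\det G_0|^{1/4}$. By analytic continuation it holds on $U$. Define $m\times2m$ matrices
\[
P=\begin{pmatrix}I-\beta_0F_0&\beta_0\end{pmatrix},\qquad Q=\begin{pmatrix}-F_0&I\end{pmatrix},
\]
and let $J=P^\top G_0^{-1}P+t\,Q^\top G_0Q$. Then \eqref{eq:gamma} states that $\gamma=\binom IF^{\!\top}J\binom IF$. Multiplying out
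gives $P\Omega P^\top=Q\Omega Q^\top=0$ and $P\Omega Q^\top=I$. Thus the square matrix $T=\binom PQ$ satisfies $T\Omega T^\top=\Omega$, and hence also
$T^\top\Omega T=\Omega$. It follows that
\[
J\Omega J=t\,(P^\top Q+Q^\top P)=t\,\Omega,
\]
which is \eqref{eq:closure}. This proves \eqref{main:3} $\Rightarrow$ \eqref{main:2}.

Implication \eqref{main:2} $\Rightarrow$ \eqref{main:1} is contained in Theorem \ref{thm:linear}. Lastly, if \eqref{main:3}
holds, then Proposition \ref{prop:model} and the uniqueness claims in Theorem \ref{thm:linear} and Proposition
\ref{prop:system} determine $\epsilon$ and show that $(G_0,\beta_0,t)=(G,\beta,\tau)|_{F_0}$. These data determine $N$.
\end{proof}

By Theorem \ref{thm:main} and Proposition \ref{prop:model}, the germs of non-birefringent Lagrangians at a point
depend, modulo null Lagrangians, on a sign and exactly $m^2+1$ real parameters. Let us identify the members of
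this family.

Suppose $t>0$ and $E=\beta_0+\sqrt t\,G_0$ is invertible. Write $E^{-1}-F_0=\mathsf g+\mathsf B$ with $\mathsf g$ symmetric and
$\mathsf B$ antisymmetric. Then \eqref{eq:DBI} reads
\[
L=N+\text{const}\cdot\sqrt{|\det(\mathsf g+\mathsf B+F)|},\qquad \mathsf g=\sqrt t\,E^{-1}G_0E^{-\top}.
\]
For $k=0$ this is the Born--Infeld Lagrangian of a constant Lorentz metric $\mathsf g$ and a constant $2$-form
$\mathsf B$. For $k\ge1$, if the internal block of $\mathsf g+\mathsf B$ is invertible, a Schur complement turns it into the
usual Dirac--Born--Infeld Lagrangian of a D-brane in static gauge. The null Lagrangians then have the form of
Wess--Zumino terms with constant potentials. The splitting of $E$ into $G_0$ and $\beta_0$, and the expression
$f(I+\beta_0f)^{-1}$, are familiar from the work of N.~Seiberg and E.~Witten \cite{SW}. For $t>0$ the matrix $J$
plays the role of the generalised metric; see \cite{ASW}. In Theorem \ref{thm:main} these structures are
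consequences of the single light cone. For $t=0$ and $\beta_0=0$, formula \eqref{eq:limit} is Maxwell's theory with
$k$ free scalars.

We next specialise to Lorentz invariant electrodynamics. Let $k=0$ and $\eta=\operatorname{diag}(-1,1,\ldots,1)$. We say
that $L$ is \emph{Lorentz invariant} if it is annihilated by the vector fields that generate the action
$F\mapsto\Lambda F\Lambda^\top$ of the Lorentz group.

\begin{theorem}\label{thm:lorentz}
Suppose $n\ge4$, $k=0$, and $L\colon U\to\R$ is Lorentz invariant and non-birefringent. Then, up to a null
Lagrangian and a non-zero constant factor, $L$ is one of the following:
\begin{enumerate}
\item\label{lor:1} $\tr(\eta F\eta F)$,
\item\label{lor:2} $\sqrt{|\det(\eta+\sigma F)|}$, where $\sigma^2\in\R\setminus\{0\}$,
\item\label{lor:3} $\Pf(F)\,\tr(\eta F^{-1}\eta F^{-1})$, where $n$ is even.
\end{enumerate}
In particular, if $0\in U$, then $L$ is the Maxwell Lagrangian \eqref{lor:1} or the Born--Infeld Lagrangian
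$\sqrt{-\det(\eta+\sigma F)}$. Conversely, these Lagrangians are non-birefringent wherever $\eta$, $\eta-\sigma^2F\eta F$ and
$F\eta F$, respectively, have signature $(-+\cdots+)$ or $(+-\cdots-)$.
\end{theorem}

\begin{proof}
By uniqueness, $G$ and $\beta$ are equivariant under Lorentz transformations near the identity. Hence the $1$-form
$d\log\Delta_t=\tr(\beta\,dF)$ is invariant, and each generator of the action sends $\log\Delta_t$ to a constant. Commutators
of generators then annihilate $\log\Delta_t$. They span the Lorentz algebra, so $\Delta_t$ is invariant.

It follows that $\gamma=\Delta_t^{1/4}G^{-1}$ satisfies $\gamma(\Lambda F\Lambda^\top)=\Lambda\gamma(F)\Lambda^\top$. By Theorem \ref{thm:main},
$\gamma$ is the sum of a constant, a linear term and a term $F^\top J_{22}F$, where $J_{22}$ is a symmetric block of $J$. Each
of the three terms is equivariant. The only invariant symmetric matrices are the multiples of $\eta$, and there
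is no non-zero equivariant linear map from antisymmetric to symmetric matrices. Therefore
\[
\gamma=a\,\eta-b\,F\eta F\qquad\text{for some }a,b\in\R .
\]
By \eqref{eq:hessian}, it suffices to find for each $(a,b)$ one Lagrangian whose Hessian is, modulo axion
tensors, a non-zero constant multiple of $|\det\gamma|^{1/4}\chi_{\gamma^{-1}}$.

If $b=0$, we can take \eqref{lor:1}. If $ab\ne0$, let $\sigma^2=b/a$. Then $\gamma=a(\eta+\sigma F)^\top\eta(\eta+\sigma F)$, and
$\det(\eta+\sigma F)$ is real since it is even in $\sigma$. Lemma \ref{lem:det} with $P=\eta$ and $Q=\sigma I$ gives
$Z_+=a\sigma\gamma^{-1}$, so we can take \eqref{lor:2}.

If $a=0$, then every $F\in U$ is invertible, so $n$ is even and $0\notin U$. For small $\sigma$ apply Lemma \ref{lem:det} with
$P=\sigma\eta$ and $Q=I$. Then
\[
\rho=\Pf(F)\Bigl(1-\frac{\sigma^2}{4}\tr(\eta F^{-1}\eta F^{-1})+O(\sigma^4)\Bigr),\qquad
Z_+=\sigma(\sigma^2\eta-F\eta F)^{-1}.
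\]
The coefficient of $\sigma^2$ in $\rho''\sim\rho\chi_{Z_+}$ shows that we can take \eqref{lor:3}. The converse claim follows from
these Hessians and Theorem \ref{thm:linear}.
\end{proof}

For $n=4$, case \eqref{lor:2} consists of the Born--Infeld and reverse Born--Infeld Lagrangians, and case
\eqref{lor:3} is Pleba\'nski's Lagrangian. We thus recover the Lagrangians listed in \cite{RT}.

Born and Infeld postulated a limiting field strength \cite{BI}. The next proposition shows that a nonlinear
theory with a single light cone must have one, in the sense that it cannot be defined for all fields.

\begin{proposition}\label{prop:entire}
Suppose $k=0$ and $L$ is a non-birefringent Lagrangian defined on all of $\cS$. Then
$L=N+\frac{\epsilon}{2}\chi_{G_0}(F,F)$ for a null Lagrangian $N$, a sign $\epsilon$ and a constant optical metric $G_0$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:main} with $F_0=0$, so that $\Delta_t>0$ on $\cS$. A matrix $X=\xi\wedge v$ has rank at most two, and
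the trace formulas in the proof of Lemma \ref{lem:det} give
\[
\Delta_t(rX)=\bigl(1-r\beta_0(\xi,v)\bigr)^2+t\,r^2\chi_{G_0}(X,X).
\]
Since $G_0$ is a Lorentz metric, $\chi_{G_0}(X,X)$ takes both signs on such $X$. If $t\ne0$, we can choose $X$ with
$t\chi_{G_0}(X,X)<0$, and then the right hand side has a real zero. Hence $t=0$. If $\beta_0\ne0$, there is again a real
zero. Hence $\beta_0=0$, and \eqref{eq:limit} gives the claim.
\end{proof}

We end with three comments on the assumptions. First, $n\ge4$ is necessary. For $n=3$ and $k=0$ the Fresnel
polynomial is a quadratic form, so being non-birefringent is an open condition on $L''$. Second, the results
concern theories given by a smooth Lagrangian on an open set of fields. The limiting theories in
\cite{BB,RT,MRT} that need Lagrange multipliers are not of this form. Third, on a manifold Theorem
\ref{thm:main} applies at each point to a Lagrangian density $L(x,F)$, and the parameters in
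\eqref{eq:DBI}--\eqref{eq:limit} then become functions of $x$.

\end{document}
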